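\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage{cite}
\newcommand{\ellNL}{\ell_{\rm NL}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Rph}{\mathcal{R}_{\rm ph}}
\newcommand{\Tph}{\mathcal{T}_{\rm ph}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\title{Sharp Limits on Gravitational-Wave Echo Suppression\\
in Analytic Nonlocal Quantum Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A reflecting layer inside the photon sphere of a merger remnant produces gravitational-wave echoes. For a weak layer smeared over a proper length $\ellNL$ at constant lapse $f_0$, Moffat found the Born suppression factor $e^{-k^2}$, with $k=\omega\ellNL/\sqrt{f_0}$. We determine the suppression without the Born approximation. For a real, entire, exponentially localized layer potential, we prove that the upper envelope of the exact reflection amplitude is $\exp[-(2+o(1))\omega Y(\omega)]$. Here $Y(\omega)$ is the distance from the real tortoise axis at which the integrated modulus of the potential reaches $\omega^2$. For Gaussian smearing the envelope is $\exp[-(2+o(1))k\sqrt{2\ln k}]$, whatever the strength, sign and profile of the bare layer. Strong layers are therefore suppressed, but no nonzero layer in this class has a Gaussian reflection amplitude, or even one of order $\exp(-A\omega\ln\omega)$ with $A>0$. In a Rindler region of surface gravity $\kappa$, where the lapse varies across the layer, a form factor of order $n$ gives the exact decay rate $\pi/(2n\kappa)$, independently of $\ellNL$. At the Schwarzschild ringdown frequency, a weak Gaussian-smeared shell in such a region keeps at least $24\%$ of its reflection amplitude at any redshift.
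\end{abstract}

\section{Introduction}
\label{sec:introduction}

Structure near the horizon of a merger remnant can return part of the ringdown signal as a train of delayed echoes~\cite{CFP2016,Cardoso2016}. Searches have not established such a signal~\cite{Westerweck}. To turn this absence into a statement about a theory, one must know how strongly the structure predicted by that theory reflects.

In analytic nonlocal gravity, an entire function of the d'Alembertian smears localized sources over a length $\ellNL$~\cite{Moffat2011,Biswas2012}. Moffat~\cite{Moffat2026} examined the effect of this smearing on an inner transition layer. For a Gaussian layer at lapse $f_0$, he found that the first Born amplitude is multiplied by $\exp(-\omega^2\ellNL^2/f_0)$. He stressed that the result is conditional. The layer must be weak, the lapse must be nearly constant across it, and the Born approximation must hold. Strong layers and steep redshift gradients were left open.

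Exponentially small reflection is traditionally estimated from complex turning points~\cite{PK1961}. This method has recently been applied in detail to the Schwarzschild and Kerr potentials~\cite{CJ2026}. Bliokh, Freilikher and Makarov~\cite{BFM2004} showed that Born and WKB estimates have different domains of validity. For a single Gaussian barrier they gave a WKB exponent containing the square root of a logarithm, and they located the limit of the Born regime by matching the two estimates. For periodic entire potentials, Djakov and Mityagin~\cite{DM2003} and P\"oschel~\cite{Poschel} proved upper bounds of a similar form on spectral gaps. Our upper bound is the scattering counterpart of theirs.

The principal new step in this paper is the matching lower bound. It holds for arbitrary entire layers, where the turning points are unknown and their contributions could cancel. We obtain it from the determinant formula of inverse scattering~\cite{Dyson}, which Rybkin used to continue potentials meromorphically~\cite{Rybkin}. When the potential is entire the determinant has no zeros, and its size then controls the size of the potential. The result is the suppression law~\eqref{eq:law}. It is evaluated for constant lapse in Eq.~\eqref{eq:law_flat} and for a near-horizon lapse in Eq.~\eqref{eq:law_rindler}. Bounds at finite frequency are given in Eqs.~\eqref{eq:strong}, \eqref{eq:second_order} and~\eqref{eq:floor_exact}.

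We set $c=\hbar=1$, take time dependence $e^{-i\omega t}$, and write $x$ for the tortoise coordinate. Fourier transforms are $\widehat W(p)=\int e^{-ipx}W(x)\,dx$.

\section{Analytic nonlocal framework and the smeared layer}
\label{sec:framework}

Let $\rho$ be proper radial distance in a static geometry:
\begin{equation}
 ds^2=-f\,dt^2+d\rho^2+r^2d\Omega^2,\qquad dx=\frac{d\rho}{\sqrt f}.
\end{equation}
As in Ref.~\cite{Moffat2026}, the layer is treated as an isolated scatterer in the master equation:
\begin{equation}
 \frac{d^2\Psi}{dx^2}+\left[\omega^2-W(x)\right]\Psi=0.
\label{eq:master}
\end{equation}
A local interaction $U$ contributes $W=fU$. Before smearing, the layer $fU_0\,dx=d\mu$ may be any nonzero real measure of compact support in $x$. We denote its total variation by $\|\mu\|$. A thin shell of strength $\lambda$ has $\|\mu\|=|\lambda|$. With $r$ constant across the layer, the smeared interaction is:
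\begin{equation}
 U=\E_n(-\Box)U_0,\qquad
 \E_n(p^2)=\exp\!\left[-\left(\frac{p^2\ellNL^2}{4}\right)^{n}\right],\qquad
 \Box=\frac{1}{\sqrt f}\,\partial_\rho\sqrt f\,\partial_\rho,
\label{eq:smearing}
\end{equation}
where $n$ is a positive integer. For constant lapse $f=f_0$ this becomes:
\begin{equation}
 \widehat W(p)=\widehat\mu(p)\,e^{-(p\sigma/2)^{2n}},\qquad
 \sigma=\frac{\ellNL}{\sqrt{f_0}}.
\label{eq:flat_layer}
\end{equation}
The factor $4$ in Eq.~\eqref{eq:smearing} is chosen so that a thin shell with $n=1$ gives the Gaussian layer of Ref.~\cite{Moffat2026}. We use the dimensionless frequency and strength:
\begin{equation}
 k=\omega\sigma,\qquad \eta=\frac{\|\mu\|}{2\omega}.
\end{equation}

The general results do not depend on this particular smearing. Define:
\begin{equation}
 N(y)=\sup_{|s|\leq y}\int_{-\infty}^{\infty}|W(x+is)|\,dx.
\label{eq:N}
\end{equation}
We call $W$ \emph{admissible} if:
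\begin{enumerate}
\item[(i)] $W$ is entire, real on the real axis, and not identically zero;
\item[(ii)] $|W(x)|\leq C_0e^{-\gamma|x|}$ for real $x$, with some $\gamma>0$;
\item[(iii)] $N(y)$ is finite for some $y>0$.
\end{enumerate}
The layer~\eqref{eq:flat_layer} is admissible, with $N(y)$ finite for all $y$, as one sees by shifting the Fourier contour by $\pm i$. The same argument applies to any real entire form factor that decays faster than every exponential in a horizontal strip around the real $p$ axis.

If $N(y)<\infty$, the mean-value property shows that $W$ tends to zero uniformly at both ends of every narrower strip. Integration contours may therefore be shifted inside the strip. In particular:
\begin{equation}
 N(y)\geq e^{py}|\widehat W(p)|,\qquad p>0.
\label{eq:N_lower}
\end{equation}
By the three-lines theorem, $\ln N$ is convex where it is finite.

For $\omega>0$, take the solution of Eq.~\eqref{eq:master} that behaves as $e^{-i\omega x}$ at $x\to-\infty$. At $x\to+\infty$ it behaves as $a\,e^{-i\omega x}+b\,e^{i\omega x}$. The reflection amplitude seen from outside is $\R=b/a$. Flux conservation gives:
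\begin{equation}
 |\R|=\frac{|b|}{\sqrt{1+|b|^2}}\leq|b|.
\label{eq:flux}
\end{equation}

\section{Reflection to all orders in the layer strength}
\label{sec:upper}

The solution just defined satisfies the Volterra equation:
\begin{equation}
 \Psi(x)=e^{-i\omega x}+\int_{-\infty}^x\frac{\sin\omega(x-x')}{\omega}\,W(x')\Psi(x')\,dx'.
\end{equation}
Its iteration converges at every strength and gives $b=\sum_{j\geq1}b_j$, with:
\begin{equation}
 b_j=\frac{1}{2i\omega}\int_{x_1<\dots<x_j}e^{-i\omega(x_1+x_j)}
 \prod_{m=1}^{j-1}\frac{\sin\omega(x_{m+1}-x_m)}{\omega}\prod_{m=1}^{j}W(x_m)\,dx_m.
\label{eq:series}
\end{equation}
The term $b_1$ is the Born amplitude. Hold the differences $x_{m+1}-x_m$ fixed and shift all $x_m$ by $-iy'$, where $0\leq y'<y$. The sines are unchanged, and the exponential acquires the factor $e^{-2\omega y'}$. Bounding each sine by one and letting $y'\to y$, we find:
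\begin{equation}
 |b_j|\leq\frac{e^{-2\omega y}}{2\,j!}\left(\frac{N(y)}{\omega}\right)^j,\qquad
 |\R(\omega)|\leq\frac12\exp\!\left[-2\omega y+\frac{N(y)}{\omega}\right].
\label{eq:upper}
\end{equation}
These inequalities hold for every $\omega>0$ and every $y\geq0$ with $N(y)<\infty$.

For Gaussian smearing at constant lapse, $N(y)\leq\|\mu\|e^{y^2/\sigma^2}$. If $k>2\eta$, the choice $y^2=\sigma^2\ln(k/2\eta)$ gives:
\begin{equation}
 |\R|\leq\frac12\exp\!\left[-k\left(2\sqrt{\ln\frac{k}{2\eta}}-1\right)\right].
\label{eq:strong}
\end{equation}
Thus suppression at large $k$ needs only $\eta\ll k$, and the weak-layer condition $\eta\ll1$ can be dropped. For example, a bare thin shell has $|b|=\eta$, so at $\eta=3$ it reflects $90\%$ of the incident flux. After smearing with $k=20$, Eq.~\eqref{eq:strong} gives $|\R|<10^{-10}$.

We can also choose $y$ separately in each order. With $y=\omega\sigma^2/j$:
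\begin{equation}
 |b_j|\leq\frac{(2\eta)^j}{2\,j!}\,e^{-k^2/j}.
\label{eq:orders}
\end{equation}
The weaker exponent at higher order has a simple origin. The momentum transfer $2\omega$ can be shared among $j$ scatterings, each costing only $e^{-k^2/j^2}$.

For a thin shell, $W=\lambda e^{-x^2/\sigma^2}/(\sqrt\pi\sigma)$ and $b_1=\lambda e^{-k^2}/(2i\omega)$. The second order can be evaluated exactly. In the variables $t=(x_1+x_2)/2$ and $d=x_2-x_1$:
\begin{equation}
 b_2=\frac{\lambda^2}{2\pi i\,\omega^2\sigma^2}
 \int_{-\infty}^{\infty}e^{-2i\omega t-2t^2/\sigma^2}dt
 \int_0^\infty e^{-d^2/2\sigma^2}\sin(\omega d)\,dd.
\end{equation}
The first integral is $\sigma\sqrt{\pi/2}\,e^{-k^2/2}$, and the second is $\sigma e^{-k^2/2}\int_0^ke^{v^2/2}dv$. Together with Eq.~\eqref{eq:orders}, this gives:
\begin{equation}
 \left|\frac{b}{b_1}-1-\xi\right|\leq\sum_{j\geq3}\frac{\bigl(2\eta e^{k^2/j}\bigr)^{j-1}}{j!},
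 \qquad
 \xi=\frac{\lambda}{2\omega}\sqrt{\frac2\pi}\int_0^ke^{v^2/2}dv.
\label{eq:second_order}
\end{equation}
As $k\to\infty$, we have $|\xi|\sim\sqrt{2/\pi}\,\eta e^{k^2/2}/k$. For $\eta\leq e^{-k^2/5}$, the sum in Eq.~\eqref{eq:second_order} is $O(ke^{-k^2/30}|\xi|)$. Throughout this range, therefore, the Born amplitude has small relative error precisely when:
\begin{equation}
 \eta\ll k\,e^{-k^2/2}.
\label{eq:born_range}
\end{equation}
The matching argument of Ref.~\cite{BFM2004} suggested the narrower range $\eta\ll ke^{-k^2}$. The criterion $\eta\ll1$ used in Ref.~\cite{Moffat2026} makes the absolute error small, but it does not protect an exponentially small amplitude.

As an example, take $\lambda>0$, $\eta=10^{-3}$ and $k=5$. Since $\int_0^ke^{v^2/2}dv\geq(e^{k^2/2}-1)/k$, we have $\xi>42$, while the sum in Eq.~\eqref{eq:second_order} is less than $12$. The exact amplitude is more than $30$ times the Born value.

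\section{Inverse scattering and the growth of the layer potential}
\label{sec:inverse}

We now prove a converse to Eq.~\eqref{eq:upper}. Fix any unit of length, and measure the decay of the reflection amplitude by:
\begin{equation}
 B(y)=3+\int_0^\infty|\R(\omega)|\,e^{2\omega y}\,d\omega.
\end{equation}
We will show that every admissible layer satisfies:
\begin{equation}
 N(y)\leq C\,\delta^{-9}(1+y)^5\bigl[\ln B(y+3\delta)\bigr]^2,
 \qquad y\geq0,\quad 0<\delta\leq1.
\label{eq:converse}
\end{equation}
Here and below, $C$ denotes constants that depend only on $W$. In this section we abbreviate $B=B(y+3\delta)$, and we may assume that it is finite.

We use the following standard facts~\cite{Marchenko,DT1979}, valid for real $W$ with $\int(1+|x|)|W|\,dx<\infty$. There are finitely many bound states, with energies $-\beta_m^2$ and norming constants $c_m>0$. With $\R(-\omega)=\overline{\R(\omega)}$, set:
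\begin{equation}
 F(u)=\frac1{2\pi}\int_{-\infty}^{\infty}\R(\omega)e^{i\omega u}d\omega+\sum_mc_me^{-\beta_mu}.
\end{equation}
The transformation kernel $K(x,t)$, $t\geq x$, is square integrable in $t$ and obeys the Marchenko equation:
\begin{equation}
 K(x,t)+F(x+t)+\int_x^\infty K(x,s)F(s+t)\,ds=0,\qquad
 K(x,x)=\frac12\int_x^\infty W(s)\,ds.
\label{eq:marchenko}
\end{equation}
If $H$ is the operator on $L^2(0,\infty)$ with kernel $F(u+v)$, then $1+H$ has a bounded inverse.

The first step is to reduce Eq.~\eqref{eq:marchenko} to a finite interval. Write $F_s(u)=F(s+u)$ for $u>0$. For $x<0$, the part of the equation with $t>0$ gives:
\begin{equation}
 K(x,\cdot)\big|_{(0,\infty)}=-(1+H)^{-1}\left[F_x+\int_x^0K(x,s)F_s\,ds\right].
\end{equation}
Substituting this into the part with $x\leq t\leq0$, we obtain:
\begin{align}
 &K(x,t)+G(x,t)+\int_x^0K(x,s)G(s,t)\,ds=0,
\label{eq:reduced}\\
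 &G(s,t)=F(s+t)-\int_0^\infty\bigl[(1+H)^{-1}F_s\bigr](u)\,F_t(u)\,du.
\end{align}

Let $S$ be the strip $|\im s|<y+3\delta$, and let $\beta=\max\beta_m$, with $\beta=0$ if there are no bound states. Because $B$ is finite, $F(s+t)$ is holomorphic on $S\times S$ and bounded by $B+Ce^{\beta(|s|+|t|)}$. By Plancherel's theorem and $|\R|\leq1$, the map $s\mapsto F_s$ is holomorphic from $S$ into $L^2(0,\infty)$, with $\|F_s\|\leq B^{1/2}+Ce^{\beta|s|}$. Hence $G$ is holomorphic on $S\times S$, and:
\begin{equation}
 |G(s,t)|\leq CB\,e^{\beta(|s|+|t|)}.
\label{eq:G_bound}
\end{equation}

For $z\in S$, let $\Delta(z)$ be the Fredholm determinant of $G$ on the straight segment from $z$ to $0$:
\begin{equation}
 \Delta(z)=1+\sum_{j\geq1}\frac{(-z)^j}{j!}\int_{[0,1]^j}\det\bigl[G(zu_m,zu_{m'})\bigr]_{m,m'=1}^{j}\,d^ju.
\end{equation}
By Hadamard's inequality the series converges locally uniformly, so $\Delta$ is holomorphic in $S$, with $\Delta(0)=1$. For small negative $x$, Eq.~\eqref{eq:reduced} identifies $-K(x,t)$ with the Fredholm resolvent of $G$ on $(x,0)$. The formula for the derivative of a Fredholm determinant with respect to its endpoint then gives $(\ln\Delta)'(x)=K(x,x)$.

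Let $\Phi$ be the entire function defined by $\Phi''=-W/2$, $\Phi(0)=0$ and $\Phi'(0)=\frac12\int_0^\infty W$. On the real axis $\Phi'(x)=K(x,x)$. The identity theorem now gives:
\begin{equation}
 \Delta(z)=e^{\Phi(z)}\quad(z\in S),\qquad\quad |\Phi(x)|\leq C|x|\quad(x\ \hbox{real}).
\label{eq:zero_free}
\end{equation}
This is where the absence of poles in $W$ enters.

The second step is to bound $\Delta$. For a finite sum of rank-one operators:
\begin{equation}
 \Bigl|\det\Bigl(1+\sum_\alpha\phi_\alpha\otimes\chi_\alpha\Bigr)\Bigr|
 \leq\prod_\alpha\bigl(1+\|\phi_\alpha\|\,\|\chi_\alpha\|\bigr).
\label{eq:rank_one}
\end{equation}
Indeed, the determinant is the sum of the principal minors of the matrix $\int\chi_\alpha\phi_{\alpha'}$. Each minor is at most the product of the norms of the vectors that occur in it.

Suppose $0<|z|$ and $|\im z|\leq y+2\delta$. Divide the segment from $z$ to $0$ into $J=\lceil|z|/\delta\rceil$ equal pieces. The disc of radius $\delta$ about the midpoint $c$ of any piece lies in $S$. For $s$ on that piece, we expand:
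\begin{equation}
 G(s,t)=\sum_{q\geq0}\left(\frac{s-c}{\delta}\right)^qg_{c,q}(t).
\end{equation}
Here $|s-c|/\delta\leq1/2$. Cauchy's estimate and Eq.~\eqref{eq:G_bound} give $|g_{c,q}(t)|\leq CBe^{2\beta|z|}$ on the whole segment. The kernel $-zG(zu,zv)$ on $[0,1]^2$ is thus a uniformly convergent sum of rank-one kernels. For each $q$ there are $J$ of them, with norms at most $2^{-q}A$, where $A=C|z|Be^{2\beta|z|}$. Apply Eq.~\eqref{eq:rank_one} to the partial sums and pass to the limit:
\begin{equation}
 \re\Phi(z)\leq J\sum_{q\geq0}\ln\bigl(1+2^{-q}A\bigr)
 \leq CJ\ln^2(2+A)\leq C\delta^{-1}(1+|z|)^3\ln^2B.
\label{eq:Phi_bound}
\end{equation}
For the middle inequality, bound each term with $q\leq\log_2(2+A)$ by $\ln(2+A)$. The remaining terms sum to at most $2$.

The third step converts this one-sided bound into a bound on $W$. Fix a real $x$ and set $r=y+2\delta$. By Eqs.~\eqref{eq:zero_free} and~\eqref{eq:Phi_bound}, on the disc $|z-x|\leq r$ we have:
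\begin{equation}
 \re[\Phi(z)-\Phi(x)]\leq A'=C\delta^{-1}(1+|x|+y)^3\ln^2B.
\end{equation}
The Borel--Carath\'eodory inequality bounds the $j$th Taylor coefficient of $\Phi$ at $x$ by $2A'r^{-j}$ for $j\geq1$. Hence $|\Phi''|\leq4A'r/\delta^3$ on the disc of radius $r_1=y+\delta$, and:
\begin{equation}
 |W(z)|\leq P(x)=C\delta^{-4}(1+|x|+y)^4\ln^2B,\qquad|z-x|\leq r_1.
\end{equation}
We enlarge the constant so that $P(x)\geq C_0$.

Finally, we recover decay in $x$. On the real diameter of this disc, $|W|\leq P(x)e^{-\gamma(|x|-r_1)_+}$, where $t_+=\max(t,0)$. Take $|s|\leq y$. In the half-disc containing $x+is$, the harmonic measure of the diameter at that point is:
\begin{equation}
 1-\frac4\pi\arctan\frac{|s|}{r_1}\geq\theta\equiv\frac{2\delta}{\pi r_1}.
\end{equation}
Since $\ln|W|$ is subharmonic:
\begin{equation}
 |W(x+is)|\leq P(x)\,e^{-\gamma\theta(|x|-r_1)_+}.
\end{equation}
Integrating over $x$ and using $1/\theta\leq C(1+y)/\delta$ proves Eq.~\eqref{eq:converse}.

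A linear Fourier relation between $W$ and $\R$ would make $B$ comparable to $N$. Equation~\eqref{eq:converse} shows that $B$ must instead be exponentially large in $\sqrt N$, up to powers of $y$ and a small shift in $y$.

\section{The exact suppression law}
\label{sec:law}

For large $\omega$, define the height at which the continued layer becomes strong:
\begin{equation}
 Y(\omega)=\sup\{y\geq0:\ N(y)\leq\omega^2\}.
\end{equation}
We now show that every admissible layer obeys:
\begin{equation}
 \boxed{\ \limsup_{\omega\to\infty}\frac{\ln|\R(\omega)|}{2\omega Y(\omega)}=-1.\ }
\label{eq:law}
\end{equation}
There are two cases.

Suppose first that $Y_\infty=\sup\{y:N(y)<\infty\}$ is finite, so that $Y(\omega)\to Y_\infty>0$. Using Eq.~\eqref{eq:upper} with any fixed $y<Y_\infty$ gives $\limsup\omega^{-1}\ln|\R|\leq-2Y_\infty$. If this inequality were strict, $B(y)$ would be finite for some $y>Y_\infty$. Equation~\eqref{eq:converse} with small $\delta$ would then make $N$ finite beyond $Y_\infty$, which is a contradiction.

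Suppose next that $N$ is finite everywhere. By Eq.~\eqref{eq:N_lower}, the convex function $\ln N$ is unbounded, so its slope eventually exceeds some $c>0$. It follows that $Y(\omega)\to\infty$ and $N(Y(\omega))=\omega^2$. Equation~\eqref{eq:upper} gives:
\begin{equation}
 |\R(\omega)|\leq e^{-2\omega Y(\omega)+\omega},
\end{equation}
so the upper limit in Eq.~\eqref{eq:law} is at most $-1$.

For the reverse inequality, fix $\epsilon>0$ and take $y$ large. Set $y_1=(1+\epsilon)y$, $\Omega=\sqrt{N(y)}$ and $\Omega_1=\sqrt{N(y_1)}$. Assume that $|\R(\omega)|\leq e^{-2\omega y_1}$ throughout $[\Omega,\Omega_1]$. For $\omega\geq\Omega_1$, Eq.~\eqref{eq:upper} gives $|\R|\leq e^{-2\omega y_1+\omega}$. For $\omega\leq\Omega$ we use $|\R|\leq1$. Therefore:
\begin{equation}
 B(y_1-1)\leq4+\Omega\,e^{2\Omega y_1},\qquad \ln B(y_1-1)\leq C\Omega y_1.
\end{equation}
Equation~\eqref{eq:converse} with $\delta=1/3$, together with convexity, now yields:
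\begin{equation}
 e^{c(\epsilon y-2)}\leq\frac{N(y_1-2)}{N(y)}\leq Cy_1^7.
\end{equation}
This is impossible for large $y$. Hence, for every sufficiently large $y$, there is a frequency with:
\begin{equation}
 y\leq Y(\omega)\leq(1+\epsilon)y,\qquad
 |\R(\omega)|>e^{-2(1+\epsilon)\omega Y(\omega)}.
\label{eq:window}
\end{equation}
This completes the proof of Eq.~\eqref{eq:law}.

The law has a consequence that holds for all admissible form factors. By condition (ii), $\widehat W$ is analytic near the real axis, so it is nonzero at arbitrarily large $p$. For each such $p$, Eq.~\eqref{eq:N_lower} gives $pY(\omega)\leq2\ln\omega-\ln|\widehat W(p)|$. Thus $Y(\omega)=o(\ln\omega)$, and:
\begin{equation}
 \limsup_{\omega\to\infty}\frac{\ln|\R(\omega)|}{\omega\ln\omega}=0.
\label{eq:nogo}
\end{equation}
No admissible layer has $\R=O(e^{-A\omega\ln\omega})$ with $A>0$. In particular, Gaussian decay of the exact amplitude is impossible, however weak the layer and however rapidly its Fourier transform falls.

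It remains to evaluate $Y$ for the constant-lapse layer~\eqref{eq:flat_layer}. In units $\sigma=1$, define:
\begin{equation}
 h(y)=\max_p\bigl[py-(p/2)^{2n}\bigr]=(2n-1)(y/n)^{2n/(2n-1)}.
\end{equation}
The maximum is attained at $p_*=2(y/n)^{1/(2n-1)}$, and $h=(2n-1)(p_*/2)^{2n}$. Apply the inequality $\|g\|_1\leq C(\|\widehat g\|_2+\|\widehat g\,'\|_2)$ to the shifted smearing kernel, whose transform is $e^{-py-(p/2)^{2n}}$. Convolution with $\mu$ then gives $\ln N(y)\leq h(y)+O(\ln y)$.

For the opposite bound, note that $\widehat\mu$ is a nonzero entire function of exponential type, bounded on the real axis. Such a function satisfies $\int|\ln|\widehat\mu(p)||\,(1+p^2)^{-1}dp<\infty$~\cite{Levin}. The interval $[p_*,p_*+1]$ therefore contains a point where $\ln|\widehat\mu(p)|\geq-o(p_*^2)$. At that point $py-(p/2)^{2n}=h(y)+O(p_*^{2n-1})$, and Eq.~\eqref{eq:N_lower} gives $\ln N(y)\geq(1-o(1))h(y)$.

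Thus $\ln N\sim h$. Solving $\ln N(Y)=2\ln\omega$ and restoring $\sigma$, we obtain:
\begin{equation}
 \limsup_{k\to\infty}\frac{\ln|\R|}{k\,(\ln k)^{1-1/(2n)}}
 =-2n\left(\frac{2}{2n-1}\right)^{1-1/(2n)},\qquad k=\frac{\omega\ellNL}{\sqrt{f_0}}.
\label{eq:law_flat}
\end{equation}
The constant is independent of the strength, sign and profile of the bare layer. For $n=1$, the exact exponent is $-2k\sqrt{2\ln k}$, in place of the Born exponent $-k^2$. For a single Gaussian barrier this has the form anticipated by the WKB estimate of Ref.~\cite{BFM2004}. By Eq.~\eqref{eq:window}, the limit~\eqref{eq:law_flat} is approached to any prescribed accuracy within every sufficiently high band $[k,k^{1+\epsilon}]$.

\section{Nonlocal smearing in a near-horizon redshift gradient}
\label{sec:rindler}

We now allow the lapse to vary across the layer. Near a nondegenerate horizon, or a would-be horizon, of surface gravity $\kappa$, the geometry takes the Rindler form:
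\begin{equation}
 f=\kappa^2\rho^2,\qquad\rho=\ellNL e^{\kappa x}.
\end{equation}
We adopt this form for all $\rho>0$. It describes a layer whose depth $\rho_0$ and width $\ellNL$ are both small compared with $1/\kappa$, with no restriction on their ratio. In this geometry:
\begin{equation}
 k=\nu\,\frac{\ellNL}{\rho_0},\qquad\nu=\frac\omega\kappa.
\end{equation}
A nearly constant lapse requires $\ellNL\ll\rho_0$, while appreciable suppression requires $k\gtrsim1$. The two requirements are compatible only for $\nu\gg1$. At ringdown frequencies $\nu$ is of order one, so the gradient must be retained.

The operator $\Box$ in Eq.~\eqref{eq:smearing} is now the radial Laplacian of a plane, and we impose regularity at $\rho=0$. The smearing is diagonalized by the Hankel transform:
\begin{equation}
 U(\rho)=\int_0^\infty pJ_0(p\rho)\,w(p)\,dp,\qquad
 w(p)=\frac{m(p)}{\kappa}\,\E_n(p^2),\qquad m(p)=\int J_0(p\rho)\,d\mu.
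\label{eq:hankel}
\end{equation}
The function $m$ is nonzero, even, entire and of exponential type. The function $U$ is entire, and so is $W=\kappa^2\rho^2U$ as a function of $x$. A shift of $x$ into the complex plane is a rotation of $\rho$:
\begin{equation}
 \int_{-\infty}^{\infty}|W(x+iy)|\,dx=\kappa\int_0^\infty t\,|U(te^{i\kappa y})|\,dt.
\label{eq:rays}
\end{equation}
For positive arguments, the Hankel pair can be written:
\begin{equation}
 U(\rho)=\frac1{\rho^2}\int_0^\infty vJ_0(v)\,w(v/\rho)\,dv,\qquad
 w(p)=\frac1{p^2}\int_0^\infty vJ_0(v)\,U(v/p)\,dv.
\label{eq:pair}
\end{equation}
By Morera's theorem, each identity extends to any sector about the positive axis in which the integral of the modulus is locally bounded.

For $|\vartheta|<\pi/4n$, the function $w(pe^{-i\vartheta})$ is a radial Schwartz function of $p$ on the plane, locally uniformly in $\vartheta$. The first identity shows that $U(te^{i\vartheta})$ is, up to a phase, its Hankel transform. It is therefore bounded and rapidly decreasing in $t$. Consequently $W$ is admissible, and $N(y)$ is finite for $\kappa y<\pi/4n$.

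Suppose that $N(y)$ were finite for some $\kappa y>\pi/4n$. The second identity and Eq.~\eqref{eq:rays} would give $|w(p)|\leq N(y)/\kappa$ for $|\arg p|<\kappa y$. On a ray just beyond $\arg p=\pi/4n$, the form factor grows like $e^{c|p|^{2n}}$ with $c>0$. Then $m$ would decay faster than every exponential along that ray. This is impossible, because the indicator of a nonzero entire function of exponential type is finite in every direction~\cite{Levin}.

Hence $Y_\infty=\pi/(4n\kappa)$, and Eq.~\eqref{eq:law} becomes:
\begin{equation}
 \limsup_{\omega\to\infty}\frac{\ln|\R(\omega)|}{\omega}=-\frac{\pi}{2n\kappa}=-\frac{1}{4nT_H},
 \qquad T_H=\frac{\kappa}{2\pi}.
\label{eq:law_rindler}
\end{equation}
This rate does not depend on $\ellNL$ or on the depth, strength or profile of the layer. A sharper ultraviolet cutoff, meaning larger $n$, gives a slower decay. The thermal form resembles the Boltzmann reflectivity $e^{-\omega/2T_H}$ proposed in Ref.~\cite{OWA2020}, but the coefficient here is fixed by the form factor.

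For a Gaussian-smeared thin shell we can also obtain a lower bound at each frequency. Let the shell have strength $\lambda$ and lie at $\rho_0$. With $s=\rho^2/\ellNL^2$ and $\zeta=\rho_0^2/\ellNL^2$, Weber's integral evaluates Eq.~\eqref{eq:hankel} for $n=1$:
\begin{equation}
 W\,dx=\lambda\,e^{-s-\zeta}I_0\bigl(2\sqrt{s\zeta}\bigr)\,ds,\qquad N(0)=|\lambda|.
\end{equation}
Since $e^{-2i\omega x}=s^{-i\nu}$, expanding $I_0$ and applying Kummer's transformation gives:
\begin{equation}
 b_1=\frac{\lambda}{2i\omega}\,e^{-\zeta}\sum_{j\geq0}\frac{\zeta^j\,\Gamma(j+1-i\nu)}{(j!)^2}
 =\frac{\lambda}{2i\omega}\,\Gamma(1-i\nu)\,g(\zeta),\qquad
 g(\zeta)={}_1F_1(i\nu;1;-\zeta).
\label{eq:born_rindler}
\end{equation}
For $\zeta\to\infty$ at fixed $\nu$, we have $|\Gamma(1-i\nu)g|=1-\nu^2/\zeta+O(\zeta^{-2})$. Because $\nu^2/\zeta=k^2$, this agrees with the expansion of the factor $e^{-k^2}$ of Ref.~\cite{Moffat2026}.

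The behavior for a deep layer is different. Kummer's equation reads $(\zeta e^\zeta g')'=-i\nu e^\zeta g$, and therefore:
\begin{equation}
 \frac{d}{d\zeta}\left(\zeta e^\zeta\frac{d|g|^2}{d\zeta}\right)=2\zeta e^\zeta|g'|^2\geq0.
\end{equation}
The bracket vanishes at $\zeta=0$, so $|g|$ increases from $g(0)=1$. The first-order suppression factor thus satisfies:
\begin{equation}
 \frac{|b_1|}{\eta}\geq|\Gamma(1-i\nu)|=\sqrt{\frac{\pi\nu}{\sinh\pi\nu}},
\label{eq:floor}
\end{equation}
with equality in the limit $\rho_0\to0$. The constant-lapse formula would give zero in this limit.

The higher orders are controlled by Eq.~\eqref{eq:upper} at $y=0$, which gives $|b-b_1|\leq(e^{2\eta}-1-2\eta)/2$. Let $\R^{(0)}$ be the exact amplitude of the bare shell, for which $|b|=\eta$. Equation~\eqref{eq:flux} implies $|\R/\R^{(0)}|\geq\min(1,|b|/\eta)$. Hence, for all $\rho_0$, $\ellNL$ and $\omega$:
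\begin{equation}
 \left|\frac{\R}{\R^{(0)}}\right|\geq\sqrt{\frac{\pi\nu}{\sinh\pi\nu}}-\frac{e^{2\eta}-1-2\eta}{2\eta}.
\label{eq:floor_exact}
\end{equation}
The fundamental Schwarzschild mode has real frequency $GM\omega\simeq0.374$~\cite{Leaver}. With $\kappa=1/(4GM)$, the first term in Eq.~\eqref{eq:floor_exact} is approximately $0.29$. For $\eta\leq0.05$, the exact ratio exceeds $0.24$ at every depth.

\section{Echo transfer function and limitations}
\label{sec:observations}

Let $\Rph$ and $\Tph$ be the amplitudes of the photon-sphere barrier, and let $L$ be its tortoise distance from the layer. When the layer is the only inner reflector, the echo signal is~\cite{Mark2017}:
\begin{equation}
 \widetilde Z_{\rm echo}(\omega)\propto\Tph\sum_{j\geq1}\Rph^{\,j-1}\R^{\,j}\,e^{2ij\omega L}.
\end{equation}
Each of our bounds therefore passes to the $j$th echo on raising it to the $j$th power. In the setting of Eq.~\eqref{eq:floor_exact}, smearing reduces the first echo at the ringdown frequency by a factor of about four at most. Equation~\eqref{eq:nogo} also shows that the exact echo is not a Gaussian convolution of the bare echo. Such a convolution would require $|\R|\leq e^{-c\omega^2}$ for some $c>0$.

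The laws~\eqref{eq:law}, \eqref{eq:law_flat} and~\eqref{eq:law_rindler} describe the upper envelope of $|\R|$ for a fixed layer at high frequency. They do not exclude interference zeros at individual frequencies. In Eq.~\eqref{eq:law_rindler}, the near-horizon limit is taken before the high-frequency limit. Equations~\eqref{eq:upper}, \eqref{eq:strong}, \eqref{eq:second_order} and~\eqref{eq:floor_exact} hold at finite frequency.

We have kept the effective description of Ref.~\cite{Moffat2026}, in which nonlocality smears the interaction and the wave operator remains of second order. A nonlocal kinetic operator defines a different problem, in which reflection and echoes can be enhanced~\cite{BFZ2018,BMP2019}. We have not derived the perturbation equations from the full nonlocal action.

Finally, $\R$ is the reflection from the layer alone. In a horizonless remnant without absorption, the transmitted wave returns from the interior and produces later echoes, as in the capped throats of Ref.~\cite{Abedi2026}. Suppressing $\R$ does not remove those signals.

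\section{Conclusions}
\label{sec:conclusions}

The reflection from an analytically smeared layer is governed by the growth of its potential in the complex tortoise plane. We have proved matching upper and lower bounds that fix the high-frequency exponent for every admissible layer, with no assumption of weak scattering.

At constant lapse, smearing suppresses strong layers as well as weak ones. The Gaussian factor, however, describes only the first order of the expansion. The exact exponent for Gaussian smearing is $-2k\sqrt{2\ln k}$, and no admissible form factor produces decay of order $\exp(-A\omega\ln\omega)$.

In a near-horizon gradient, the decay rate is $\pi/(2n\kappa)$, and the effect of increasing redshift saturates. A weak Gaussian-smeared shell retains a fixed fraction of its reflection amplitude at the ringdown frequency, however deep it lies. Within this model, redshift and nonlocal smearing together cannot erase its echoes.

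\end{document}
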